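\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Group-Strategyproofness Costs a Factor of $n$\\ in Combinatorial Cost Sharing and Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much efficiency a mechanism must give up in order to resist collusion among $n$ players with combinatorial preferences. In combinatorial cost sharing with submodular costs, a strategyproof mechanism can cover the cost and approximate the optimal social cost within a logarithmic factor. Dobzinski and Ovadia asked whether any group-strategyproof mechanism improves on the factor $n$ obtained by serving the players one at a time. We show that none does. The bound holds for randomized mechanisms, when only pairs of players can collude and side payments are impossible, and even if the mechanism may run a deficit.

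The result follows from a general theorem: a mechanism that resists collusion by pairs can be prevented from steering any two players to a common project, although some project is almost ideal for everyone. The theorem also gives the tight factor $n$ for combinatorial auctions with polynomially many items and for public projects. All three bounds extend to randomized obviously strategyproof mechanisms.
\end{abstract}

\section{Introduction}
We study the efficiency of mechanisms that have to withstand joint misreports by groups of players. Mechanism design has a general answer to manipulation by a single player: VCG payments make truthful reporting a dominant strategy while selecting an optimal outcome. These payments are well known to invite collusion \cite{AM06}. The standard remedy is to ask for \emph{group-strategyproofness}, which says that no coalition can misreport in a way that benefits all of its members.

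Cost sharing is the setting where this requirement has worked best. When there is a single service with a submodular cost, the Shapley value mechanism of Moulin and Shenker \cite{MS01} is group-strategyproof and budget balanced. Roughgarden and Sundararajan \cite{RS09} showed that its social cost, the cost of the service plus the value lost by excluded players, is within a factor $H_n=O(\log n)$ of the optimum. Up to a constant, no truthful mechanism that covers the cost does better \cite{DMRS18}. So with one service, protection against coalitions comes essentially for free.

Much less is known when there are several services. Dobzinski and Ovadia \cite{DO17} introduced combinatorial cost sharing, and gave a strategyproof mechanism that covers the cost and is $H_n$-approximate for submodular costs and arbitrary valuations. Their group-strategyproof mechanism has a ratio that is linear in $n$, and they asked whether better ones exist. Birmpas, Markakis and Sch\"afer \cite{BMS19} obtained the ratio $H_n$ when valuations and costs are symmetric and submodular. For general valuations the answer remained between $\Omega(\log n)$ and $n$. The goal of this paper is to close this gap.

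Our argument loosely resembles the method behind the coalitional smoothness framework of Bachrach, Syrgkanis, Tardos and Vojnovi\'c \cite{BSTV13}. Every joint deviation from a coalitionally stable outcome is blocked by one of the deviators. They apply this fact along a nested chain of deviations, so that the resulting inequalities telescope, and they analyze dynamics by averaging over a random position in such a chain. In their work the chain consists of coalitions and the conclusion is an efficiency guarantee. We compare prices along chains of valuations, and the conclusion is an impossibility. At almost every position of our chain, agreement between two players would either require a drop in price that the telescoping sum cannot afford, or leave a joint deviation that nobody blocks.

\paragraph{Our Results.} We show that resistance to collusion, even by pairs, rules out any improvement over the trivial mechanisms in three multi-parameter problems.
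\begin{itemize}
\item We consider an abstract problem in which each player is assigned a project. For every mechanism that resists collusion by pairs, we find a profile where some project is almost ideal for all players, and yet with high probability no two players receive the same project of positive value to them (Theorem~\ref{thm:main}).
\item We show that the best approximation ratio of a group-strategyproof mechanism for combinatorial cost sharing with submodular or subadditive costs is exactly $n$ (Theorem~\ref{thm:cost}). This answers the question of \cite{DO17}. The lower bound uses only unit-demand players and public goods of unit cost, and does not require the payments to cover the cost.
\item We show that the best ratio for combinatorial auctions with general valuations is also exactly $n$, so the second-price auction for the grand bundle is optimal. The instances have polynomially many items, which gives a lower bound of $m^{\Omega(1)}$ for $m$ items (Theorem~\ref{thm:auction}). For public projects, money gives no improvement over a random dictator (Theorem~\ref{thm:public}).
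\item All of these bounds hold for randomized mechanisms, and they carry over to randomized obviously strategyproof mechanisms (Corollary~\ref{cor:osp}).
\end{itemize}
A randomized mechanism here is a distribution over deterministic ones, each of which resists collusion. We do not treat mechanisms that resist collusion only in expectation over their coins. The cost sharing and public project instances have exponentially many goods, and we have not optimized the exponent in $m^{\Omega(1)}$.

\subsection*{Related Work}
Most work on collusion in cost sharing concerns a single private value per player. Immorlica, Mahdian and Mirrokni \cite{IMM08} proved limits on the budget balance of cross-monotonic schemes, which underlie the mechanisms of \cite{Moulin99,MS01}. Mehta, Roughgarden and Sundararajan \cite{MRS09} bypassed these limits with acyclic mechanisms, which satisfy the weak form of group-strategyproofness that we use. Bleischwitz, Monien and Schoppmann \cite{BMS07} obtained budget balance and a logarithmic ratio for all subadditive costs under this notion. The extensions to several levels of service or several goods in \cite{MRS09,BMS19} need symmetric valuations or restricted costs. Our result shows that some restriction is necessary.

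Coalitional stability of \emph{outcomes} is much cheaper. If the players in our cost sharing instances choose goods and split their costs equally, then every strong Nash equilibrium is $H_n$-approximate, by the results of Epstein, Feldman and Mansour \cite{EFM09} and Bachrach et al.\ \cite{BSTV13}. Such equilibria need not exist, and they presuppose that the valuations are known to the players.

When colluders can make side payments, severe limitations were proved by Schummer \cite{Schummer00} and by Goldberg and Hartline \cite{GH05}. Without side payments the class of mechanisms is far richer. It contains ascending auctions, sequential posted prices, and the VCG mechanism for assigning items to unit-demand bidders \cite{DG85}. The characterizations of Gibbard, Satterthwaite and Roberts \cite{Gibbard73,Satterthwaite75,Roberts79} concern a common outcome and unrestricted preferences, and do not apply when players care only about their own bundles. Our proof uses no characterization.

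Obvious strategyproofness was introduced by Li \cite{Li17}. Ron \cite{Ron24} proved a lower bound of $\min\{m,n\}$ for deterministic obviously strategyproof auctions, already for additive and for unit-demand bidders. Ron and Schoepflin \cite{RS25} showed that randomization gives constant ratios for these classes, and proved constant lower bounds for randomized mechanisms. Our auction bound needs valuations with complements, but it is linear in $n$, allows randomization, and applies to a larger class of mechanisms.

We borrow two tools. The encoding of projects as random partitions of the items is due to Nisan \cite{Nisan02}, and the tensorization of maximal correlation is due to Witsenhausen \cite{Wit75}.

\section{Agreement under Collusion}\label{sec:main}
In this section we state the general impossibility theorem and derive its applications. The theorem is proved in Sections~\ref{sec:lists}--\ref{sec:many}.

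There are $n\geq 2$ players. A deterministic mechanism maps reported valuations $v=(v_1,\ldots,v_n)$ to an outcome and payments $p_1,\ldots,p_n$. The utility of a player is his true value for the outcome minus his payment. As in \cite{DO17}, all mechanisms are individually rational and make no positive transfers: $p_i$ lies between $0$ and the reported value of player $i$ for the outcome.

\begin{defn}[Group-Strategyproofness]\label{def:gsp}
A deterministic mechanism is \emph{group-strategyproof} if for every profile $v$, every nonempty coalition $C$ and every joint report $v'_C$, some player $i\in C$ \emph{blocks} the deviation: his utility under $v_i$ is at least as large at $v$ as at $(v'_C,v_{-C})$. It is \emph{pairwise strategyproof} if this holds whenever $|C|\leq 2$. A randomized mechanism has either property if it is a distribution over deterministic mechanisms that have it.\footnote{This is often called weak group-strategyproofness. The strong version also forbids deviations that help one member and hurt none. Our lower bounds apply to it as well.}
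\end{defn}

We isolate the difficulty in a problem that has no costs and no feasibility constraints. In the \emph{selection problem} there is a finite set $Z$ of projects, and a valuation is a function $v_i:Z\to\R_+$. An outcome assigns to each player a project $z_i\in Z$, or nothing, which has value $0$. Player $i$ \emph{accepts} $z$ if $v_i(z)>0$, and he is \emph{served} if he accepts the project assigned to him. Two players \emph{agree} if they are both served and are assigned the same project.

\begin{theorem}\label{thm:main}
For every $n\geq2$ and $\delta\in(0,1)$ there are a set $Z$, with $1\leq\log_2|Z|\leq \mathrm{poly}(n/\delta)$, and finite sets $V_1,\ldots,V_n$ of valuations with values in $\{0\}\cup[1,1+\delta/n]$, with the following property. For every randomized pairwise strategyproof mechanism on $V_1\times\cdots\times V_n$ there is a profile at which some project is accepted by all players, but the expected number of pairs that agree is at most $\delta$.
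\end{theorem}

Each application embeds the selection problem in the same way. Suppose that in some other problem each outcome $o$ \emph{grants} player $i$ a set of projects $Z_i(o)\subseteq Z$, and that for every $v_i\in V_i$ the valuation
\begin{equation}\label{eq:embed}
\hat v_i(o)=\max_{z\in Z_i(o)}v_i(z)
\end{equation}
is allowed, where an empty maximum is $0$. Given a mechanism for that problem, run it on $(\hat v_1,\ldots,\hat v_n)$, keep the payments, and assign to each player a granted project of largest reported value, if there is one. A truthful player has the same utility as in the original mechanism, and a player who misreports has at most the utility he has there. Hence pairwise strategyproofness is preserved, and Theorem~\ref{thm:main} applies. In the proofs below we take $\delta=\epsilon/2$, consider the profile given by the theorem, and write $s$ for the number of served players and $g$ for the number of pairs that agree.

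\subsection{Combinatorial Cost Sharing}
In the model of \cite{DO17}, player $i$ can receive any bundle $S_i$ from his own set $M_i$ of services. His valuation is monotone and is $0$ on the empty bundle. A publicly known monotone function $\cost$, which is $0$ on the empty allocation, gives the cost of an allocation $S=(S_1,\ldots,S_n)$. The social cost is
\[
SC(S)=\cost(S)+\sum_{i=1}^n\bigl(v_i(M_i)-v_i(S_i)\bigr).
\]
The approximation ratio of a mechanism is the worst-case ratio of its expected social cost to the minimum social cost.

\begin{theorem}\label{thm:cost}
For every $n\geq2$ and $\epsilon\in(0,1)$ there is a submodular cost function for which every randomized pairwise strategyproof mechanism has approximation ratio at least $(1-\epsilon)n$, even on unit-demand valuations. Conversely, for every subadditive cost function some deterministic, budget balanced, group-strategyproof mechanism has ratio at most $n$.
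\end{theorem}
\begin{proof}
Let each $M_i$ be a copy of $Z$, and let $\cost(S)$ be the number of projects that appear in at least one bundle. This is a coverage function, so it is submodular. An allocation grants each player the projects in his bundle, and the valuations \eqref{eq:embed} are unit-demand.

Giving everyone a project that all accept costs $1$ and loses at most $\delta/n$ per player. So the optimum is at most $1+\delta$. In the outcome of the mechanism, a project assigned to $h$ served players accounts for $\binom h2\geq h-1$ agreeing pairs, so the cost is at least $s-g$. Each of the other $n-s$ players loses at least $1$. Hence $SC\geq n-g$, and the ratio is at least
\[
\frac{n-\delta}{1+\delta}\geq(1-\delta)^2n\geq(1-\epsilon)n.
\]
The upper bound is attained by Moulin's sequential mechanism \cite{Moulin99,BMS19}. We recall the argument in Appendix~\ref{app:omitted}.
\end{proof}

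On the same cost function, the mechanism of \cite{DO17} is strategyproof, covers the cost, and has ratio $H_n$. The entire jump from $H_n$ to $n$ therefore occurs when the size of the coalitions grows from one to two.

\subsection{Combinatorial Auctions and Public Projects}
In a combinatorial auction, $m$ items are divided into disjoint bundles, and each player has a monotone valuation for his own bundle. The approximation ratio is now the worst-case ratio of the optimal welfare to the expected welfare of the mechanism, where welfare is the sum of the values.

\begin{theorem}\label{thm:auction}
For every $n\geq2$ and $\epsilon\in(0,1)$ there is an $m\leq\mathrm{poly}(n/\epsilon)$ such that every randomized pairwise strategyproof auction of $m$ items has approximation ratio at least $(1-\epsilon)n$. The second-price auction for the grand bundle is group-strategyproof and has ratio at most $n$.
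\end{theorem}
\begin{proof}
Let $m$ be the least integer larger than $n^2\ln(n^2|Z|^2)$. Following \cite{Nisan02}, choose independently for each project $z$ a partition $(I_{1,z},\ldots,I_{n,z})$ of the items, by giving each item to a uniformly random player. If $z\neq z'$, then $I_{i,z}$ and $I_{i',z'}$ are disjoint with probability $(1-1/n^2)^m<1/(n^2|Z|^2)$. So we can fix partitions in which all such bundles intersect. An allocation grants $z$ to player $i$ if his bundle contains $I_{i,z}$.

The partition of a project that everyone accepts has welfare at least $n$. In any allocation, two served players must be assigned the same project, because their bundles are disjoint. Hence $s\leq 1+g$, and the expected welfare is at most $(1+\delta)(1+\delta/n)$. The ratio is at least $(1-\delta)^2n\geq(1-\epsilon)n$. The upper bound is in Appendix~\ref{app:omitted}.
\end{proof}

Taking $\epsilon=1/2$ and adding worthless items gives a lower bound of $m^{\Omega(1)}$ in terms of the number of items alone. In the \emph{public project problem}, the mechanism chooses one project from a finite set for all players, valuations are arbitrary nonnegative functions of the project, and the objective is again welfare.

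\begin{theorem}\label{thm:public}
For every $n\geq2$ and $\epsilon\in(0,1)$ there is a finite set of projects on which every randomized pairwise strategyproof mechanism has approximation ratio at least $(1-\epsilon)n$. Choosing the favorite project of a uniformly random player is group-strategyproof and has ratio at most $n$.
\end{theorem}
\begin{proof}
Let the outcome $z$ grant the set $\{z\}$ to every player. All served players agree, so $s\leq1+g$ and the calculation in Theorem~\ref{thm:auction} applies. The upper bound is in Appendix~\ref{app:omitted}.
\end{proof}

Li \cite{Li17} proved that every obviously strategyproof mechanism is group-strategyproof in the sense of Definition~\ref{def:gsp}. This gives the following consequence.

\begin{corollary}\label{cor:osp}
The lower bounds of Theorems~\ref{thm:cost}, \ref{thm:auction} and~\ref{thm:public} hold for every distribution over obviously strategyproof mechanisms.
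\end{corollary}

\section{Blocking Players and Price Lists}\label{sec:lists}
In this section we give the core of the argument, in an idealized model with two players. Each player has a small bonus for each project he accepts. The price that he pays for a project depends only on the \emph{other} player's bonus for it. In Section~\ref{sec:two} we show that every mechanism behaves in this way on a suitable random instance.

Fix an integer $k\geq2$, and let
\[
r=20k^3,\qquad \eta=\frac1{60k^5},\qquad \sigma=r\eta=\frac1{3k^2},\qquad \Gamma=\{0,\eta,2\eta,\ldots,3\}.
\]
The set of \emph{levels} is $\Lambda=\{1,\ldots,k\}\times\{0,\ldots,r\}$, and we write $L=|\Lambda|$. Level $(c,s)$ has \emph{tier} $c$, \emph{rank} $s$ and \emph{bonus}
\[
w(c,s)=(2rc+s)\,\eta .
\]
Every bonus is a multiple of $\eta$ and lies in $(0,1/k]$. Within a tier the bonus increases strictly with the rank. A level in a higher tier has a bonus at least $\sigma$ larger than any level in a lower tier.

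A \emph{cell} is a pair $(x,y)\in\Lambda^2$. It stands for the projects that have level $x$ for player~1 and level $y$ for player~2. For $c\in[k]$ and $t\in[r]$, the \emph{pattern} $P_{c,t}$ consists of
\begin{itemize}
\item the \emph{middle} cells $((c,s),(c,s))$ for $0\leq s<t$;
\item the \emph{left} cells $((c,t),y)$ for all levels $y$ of tier below $c$;
\item the \emph{right} cells $(x,(c,t))$ for all levels $x$ of tier below $c$.
\end{itemize}
A pattern has at most $3L$ cells and at least one middle cell. The middle cells are compromises. Compared with them, a left cell is slightly better for player~1 and much worse for player~2, and a right cell is the reverse.

A \emph{price list} is a function from $\Lambda$ to $\Gamma\cup\{\infty\}$. Given price lists $F$ and $G$, a project in cell $(x,y)$ costs $F(y)$ to player~1 and $G(x)$ to player~2. A set $U\subseteq\Gamma^2$ records the pairs of prices at which the two players can obtain a common project by deviating together.

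\begin{defn}[Stable Cell]\label{def:stable}
A cell $(x,y)$ of a pattern $P$ is \emph{stable} for $(F,G,U)$ if
\begin{enumerate}
\item[(a)] $(F(y),G(x))\in U$, and in particular both prices are finite;
\item[(b)] $w(x)-F(y)\geq w(x')-F(y')$ and $w(y)-G(x)\geq w(y')-G(x')$ for all $(x',y')\in P$;
\item[(c)] there is no $(\pi,\pi')\in U$ with $\pi<F(y)$ and $\pi'<G(x)$.
\end{enumerate}
\end{defn}

Condition (b) says that neither player prefers another cell, and condition (c) says that every joint deviation has a blocking player.

\begin{lemma}\label{lem:chain}
For all $F$, $G$ and $U$, at most a $2/k$ fraction of the patterns $P_{c,t}$ contain a stable cell.
\end{lemma}
\begin{proof}
Suppose that a left cell $((c,t),y)$ is stable in $P_{c,t}$. Player~2 does not prefer any middle cell, although its bonus exceeds $w(y)$ by at least $\sigma$. Hence $G(c,t)$ is finite and
\[
G(c,t)\leq G(c,s)-\sigma\qquad\text{for all }s<t.
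\]
Fix $c$, and let $t_1<\cdots<t_h$ be the values of $t$ for which $P_{c,t}$ has a stable left cell. If $h\geq1$, the inequalities telescope:
\[
(h-1)\sigma\leq\sum_{i=1}^{h-1}\bigl(G(c,t_i)-G(c,t_{i+1})\bigr)=G(c,t_1)-G(c,t_h)\leq3.
\]
So $h\leq1+9k^2\leq10k^2$. The same argument with $F$ applies to right cells. Summing over the $k$ tiers, at most $20k^3=r$ patterns have a stable left or right cell.

Now suppose that a middle cell $(x,x)$, with $x=(c,s)$, is stable in $P_{c,t}$. Let $x'$ be any level of tier below $c$. The pattern contains the left cell $((c,t),x')$ and the right cell $(x',(c,t))$. Since $w(c,t)>w(x)$, condition (b) gives
\[
F(x)<F(x')\qquad\text{and}\qquad G(x)<G(x').
\]
By (a) we have $(F(x),G(x))\in U$. So the cell $(x',x')$ violates (c), and it is not stable in any pattern. It follows that all stable middle cells lie in a single tier, which accounts for at most $r$ further patterns. In total at most $2r$ of the $kr$ patterns contain a stable cell.
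\end{proof}

Condition (c) is essential. For the VCG-like lists $F=G=1-w$, the highest middle cell satisfies (b) in every pattern. But then both players lower their prices by pretending that their compromise lies in a higher tier.

\section{Two Players Rarely Agree}\label{sec:two}
In this section we extend Lemma~\ref{lem:chain} to arbitrary mechanisms for two players. There are $K$ projects, where $K$ is chosen below. A \emph{type} is a function $a:[K]\to\Lambda\cup\{0\}$, and it accepts $z$ if $a(z)\neq0$. We write $a$ for a type of player~1 and $b$ for a type of player~2.

\begin{defn}[Collusion-Proof Rule]\label{def:rule}
A \emph{rule} specifies, for each pair of reported types and each player, either that he is not served, or that he is served a project accepted by his reported type at a \emph{charge} in $[0,3]$. If type $a$ accepts $z$, its \emph{net value} for $z$ at charge $p$ is $w(a(z))-p$. The rule is \emph{collusion-proof} if the following holds whenever both players are served at the true types $(a,b)$. No nonempty coalition $C\subseteq\{1,2\}$ has a joint report after which every member of $C$ is served a project that his true type accepts, with strictly larger net value.
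\end{defn}

\begin{theorem}\label{thm:two}
For every $k\geq2$ there are a number $K\geq2$ with $\log K=O(k^{15})$ and a distribution $D$ over pairs of types such that:
\begin{enumerate}
\item[(i)] with probability at least $1-1/k$, some project is accepted by both types;
\item[(ii)] every collusion-proof rule serves both players the same project with probability at most $4/k$.
\end{enumerate}
\end{theorem}

A rule can differ from the idealized model in two ways. It can favor particular projects, and we neutralize this by drawing the number of commonly accepted projects at a random scale. Its prices can also depend on the other player's whole report, and we neutralize this by making the common projects a tiny part of each player's accepted set.

\paragraph{The distribution.} Let $Q=(|\Gamma|+1)^L$ be the number of price lists, and set
\[
q=\frac1{2kLQ},\qquad J=36\,kL|\Gamma|^2,\qquad K=\frac{k\,2^J}{q^2}.
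\]
Since $L=O(k^4)$ and $|\Gamma|=O(k^5)$, we have $\log K=O(k^{15})$. Draw $c\in[k]$, $t\in[r]$ and $j\in[J]$ independently and uniformly. Let $P=P_{c,t}$ and $\theta=q^22^{-j}$. Then draw the pairs $(a(z),b(z))$ independently for all projects $z$, so that for $x,y\in\Lambda$
\[
\Pr[a(z)=x,\ b(z)=y]=\begin{cases}\theta&\text{if }(x,y)\in P,\\0&\text{otherwise,}\end{cases}
\qquad \Pr[a(z)=x]=\Pr[b(z)=y]=q.
\]
These conditions determine the remaining probabilities, which are nonnegative because $L\theta\leq q$ and $2Lq\leq1$. Note that the law of $a$ alone does not depend on $(c,t,j)$, and neither does the law of $b$ alone. For $(x,y)\in P$ let $R_{xy}=\{z:a(z)=x,\ b(z)=y\}$.

\paragraph{The price lists of a rule.} Fix a collusion-proof rule. For levels $x,y$ and prices $\pi,\pi'\in\Gamma$, define the sets of projects that can be obtained at these prices:
\begin{align*}
A(b,y,\pi)&=\{z: b(z)=y,\text{ and at some }(a',b)\text{ player 1 is served $z$ at a charge}\leq\pi\},\\
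B(a,x,\pi)&=\{z: a(z)=x,\text{ and at some }(a,b')\text{ player 2 is served $z$ at a charge}\leq\pi\},\\
T(\pi,\pi')&=\{z: \text{at some }(a',b')\text{ both are served $z$, at charges}\leq\pi\text{ and}\leq\pi'\text{ respectively}\}.
\end{align*}
The \emph{mass} of a set of the first two kinds is its size times $\theta/q$. The mass of a set of the third kind is its size times $\theta$. A set is \emph{large} if its mass is at least $1$.

Let $F(y)$ be the least $\pi\in\Gamma$ for which $A(b,y,\pi)$ is large, and $G(x)$ the least $\pi\in\Gamma$ for which $B(a,x,\pi)$ is large. In both cases the value is $\infty$ if there is no such price. Let $U$ be the set of pairs $(\pi,\pi')$ for which $T(\pi,\pi')$ is large. Then $F$ depends only on $(b,j)$, $G$ depends only on $(a,j)$, and $U$ depends only on $j$.

Call a draw \emph{typical} if, for every $(x,y)\in P$ and all $\pi,\pi'\in\Gamma$, each of the sets $A(b,y,\pi)$, $B(a,x,\pi)$ and $T(\pi,\pi')$ intersects $R_{xy}$ if and only if it is large.

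\begin{lemma}\label{lem:typical}
A draw is typical with probability at least $1-1/k$.
\end{lemma}
\begin{proof}
Fix $(c,t)$, a cell $(x,y)\in P$ and a price $\pi$. Condition on $j$ and $b$. This determines $A(b,y,\pi)$, and each of its elements lies in $R_{xy}$ independently with probability $\theta/q$. Let $\mu_j$ be the mass of the set. If $\mu_j<1$, the set intersects $R_{xy}$ with probability at most $\mu_j$. If $\mu_j\geq1$, it misses $R_{xy}$ with probability at most $e^{-\mu_j}\leq1/\mu_j$.

For fixed $b$ we have $\mu_{j+1}=\mu_j/2$, so these bounds form two geometric series and sum to at most $4$ over all $j$. Since $j$ is uniform and independent of $b$, the requirement on this set fails with probability at most $4/J$. The same argument applies to $B(a,x,\pi)$, conditioning on $j$ and $a$. It also applies to the fixed set $T(\pi,\pi')$, conditioning only on $j$, since each project then lies in $R_{xy}$ independently with probability $\theta$.

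There are at most $3L(2|\Gamma|+|\Gamma|^2)\leq9L|\Gamma|^2$ requirements. So one of them fails with probability at most $36L|\Gamma|^2/J=1/k$.
\end{proof}

\begin{lemma}\label{lem:stable}
If the draw is typical and both players are served the same project, then $P$ contains a cell that is stable for $(F,G,U)$.
\end{lemma}
\begin{proof}
Let $z$ be the project. Both types accept it, so $z\in R_{xy}$ for some $(x,y)\in P$. Let $p_1,p_2$ be the charges, and let $\pi_1,\pi_2\in\Gamma$ be the charges rounded up to multiples of $\eta$. The set $A(b,y,\pi_1)$ contains $z$, so it is large, and $F(y)\leq\pi_1$.

Consider any $(x',y')\in P$ with $F(y')$ finite. The large set $A(b,y',F(y'))$ contains a project of $R_{x'y'}$. Player~1 accepts this project at level $x'$, and he has a report that obtains it at a charge of at most $F(y')$. He does not gain from that report, so
\[
p_1\leq w(x)-w(x')+F(y').
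\]
The right-hand side is a multiple of $\eta$, so the inequality also holds with $\pi_1$ in place of $p_1$. Taking $(x',y')=(x,y)$ shows that $F(y)=\pi_1$. For general $(x',y')$ we obtain the first inequality in (b), which is trivial when $F(y')=\infty$. By symmetry, $G(x)=\pi_2$ and the second inequality in (b) holds.

The set $T(\pi_1,\pi_2)$ contains $z$, so it is large, which gives (a). Finally, suppose that $(\pi,\pi')\in U$ has $\pi<\pi_1$ and $\pi'<\pi_2$. Then $\pi\leq\pi_1-\eta<p_1$, and likewise $\pi'<p_2$. The large set $T(\pi,\pi')$ contains a project of $R_{xy}$. Some joint report gives this project to both players, with the same bonuses as $z$ and strictly lower charges. Neither player blocks this deviation, a contradiction. So (c) holds.
\end{proof}

We cannot yet apply Lemma~\ref{lem:chain}, because the pair $(F,G)$ might be correlated with the pattern. The next lemma shows that the two lists are almost independent of each other. It is proved in Appendix~\ref{app:omitted}.

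\begin{lemma}\label{lem:mixing}
Condition on $(c,t,j)$, and let $\tilde F$ and $\tilde G$ be independent price lists with the same laws as $F$ and $G$. For every set $\mathcal S$ of pairs of price lists,
$\Pr[(F,G)\in\mathcal S]\leq\Pr[(\tilde F,\tilde G)\in\mathcal S]+1/k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Every pattern has a cell. So the probability that no project is accepted by both types is at most $(1-\theta)^K\leq e^{-k}\leq1/k$, which proves (i).

For (ii), fix $j$, and with it $U$. Let $\mathcal S_{c,t}$ be the set of pairs of price lists for which $P_{c,t}$ has a stable cell. The laws of $F$ and of $G$ do not depend on $(c,t)$, so the same pair $(\tilde F,\tilde G)$ serves in Lemma~\ref{lem:mixing} for all patterns. Applying Lemma~\ref{lem:chain} to each value of $(\tilde F,\tilde G)$, we get
\[
\frac1{kr}\sum_{c,t}\Pr\bigl[(F,G)\in\mathcal S_{c,t}\mid c,t,j\bigr]
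\leq\frac1k+\frac1{kr}\sum_{c,t}\Pr\bigl[(\tilde F,\tilde G)\in\mathcal S_{c,t}\bigr]\leq\frac3k.
\]
Averaging over $j$, the pattern has a stable cell with probability at most $3/k$. By Lemmas~\ref{lem:typical} and~\ref{lem:stable}, both players are served the same project with probability at most $4/k$.
\end{proof}

\section{From Two Players to Many}\label{sec:many}
In this section we complete the proof of the general theorem. We give each pair of players its own coordinate of the project, and place an independent copy of the two-player instance on that coordinate. A project that suits everyone exists as soon as each pair has a common choice in its coordinate. On the other hand, two players can agree only if they solve their own copy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil4n^2/\delta\rceil$, and take $K$ and $D$ from Theorem~\ref{thm:two}. Let $E$ be the set of unordered pairs of players, and let $Z$ be the set of functions $z:E\to[K]$. Then $\log|Z|=O(n^2k^{15})$.

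Player $i$ has a type $a_i^e$ for each pair $e$ that contains him. These types define the valuation
\[
v_i(z)=\begin{cases}1+\sum_{e\ni i}w\bigl(a_i^e(z(e))\bigr)&\text{if $a_i^e$ accepts $z(e)$ for all }e\ni i,\\[2pt]0&\text{otherwise.}\end{cases}
\]
Let $V_i$ be the set of all such valuations. Their nonzero values lie in $[1,1+\delta/n]$, because $(n-1)/k\leq\delta/n$. To draw a profile, draw the two types of each pair $e$ from $D$, independently for different pairs.

Fix a deterministic pairwise strategyproof mechanism, a pair $e$, and all types that belong to pairs other than $e$. The mechanism becomes a function of the two types of $e$, and we read it as a rule. Suppose that it serves a player $i\in e$, according to his report, with project $z_i$ and payment $p_i$. Then the rule serves him $z_i(e)$ at the charge
\[
p_i+1-W_i,\qquad\text{where}\quad W_i=\sum_{e'\ni i,\ e'\neq e}w\bigl(a_i^{e'}(z_i(e'))\bigr)\in[0,1].
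\]
Otherwise the rule does not serve him. Since $0\leq p_i\leq1+W_i+1/k$, the charge lies in $[0,3]$.

The types of player $i$ in the other coordinates are fixed at their true values. So if he is served and his true type $a_i^e$ accepts $z_i(e)$, then his true utility in the mechanism is
\[
1+w\bigl(a_i^e(z_i(e))\bigr)+W_i-p_i,
\]
which is his net value in the rule plus $2$. A deviation forbidden by Definition~\ref{def:rule} would therefore be an unblocked deviation by at most two players in the mechanism. Hence the rule is collusion-proof.

If the players of $e$ agree, the rule serves them the same project. By Theorem~\ref{thm:two}(ii) this has probability at most $4/k$. We average over the other types and over the coins of a randomized mechanism, and sum over the pairs. The expected number of pairs that agree is then at most $\binom n2\cdot4/k\leq\delta/2$.

By Theorem~\ref{thm:two}(i), with probability at least $1-\binom n2/k\geq1/2$ every pair $e$ has a value of $z(e)$ that both of its types accept. These values form a project that all players accept. Conditioned on this event, the expected number of pairs that agree is at most $\delta$. So some profile in the event has the required property.
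\end{proof}

\appendix

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
Two finitely valued random variables $X,Y$ have \emph{maximal correlation at most $\lambda$} if
\[
|\Cov(f(X),g(Y))|\leq\lambda\sqrt{\Var f(X)\,\Var g(Y)}
\]
for all real functions $f,g$. We use the following theorem of Witsenhausen \cite{Wit75}. If the pairs $(X_1,Y_1),\ldots,(X_K,Y_K)$ are independent and each has maximal correlation at most $\lambda$, then the vectors $(X_1,\ldots,X_K)$ and $(Y_1,\ldots,Y_K)$ have maximal correlation at most $\lambda$.

We first show that $X=a(z)$ and $Y=b(z)$ have maximal correlation at most $2Lq$. Adding constants to $f$ and $g$, we may assume that $f(0)=g(0)=0$. Since $\Pr[X=0]=1-Lq\geq1/2$,
\[
\Var f(X)=\sum_{\{x,x'\}}\Pr[X=x]\Pr[X=x']\,\bigl(f(x)-f(x')\bigr)^2\geq\frac q2\sum_{x\in\Lambda}f(x)^2,
\]
where the first sum is over unordered pairs in $\Lambda\cup\{0\}$. The same holds for $g(Y)$. For $x,y\in\Lambda$, the probability $\Pr[X=x,Y=y]$ lies in $[0,q^2]$. So by the Cauchy--Schwarz inequality,
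\begin{align*}
|\Cov(f(X),g(Y))|&=\Bigl|\sum_{x,y\in\Lambda}\bigl(\Pr[X=x,Y=y]-q^2\bigr)f(x)g(y)\Bigr|\\
&\leq q^2L\Bigl(\sum_{x\in\Lambda}f(x)^2\sum_{y\in\Lambda}g(y)^2\Bigr)^{1/2}\leq2Lq\sqrt{\Var f(X)\,\Var g(Y)}.
\end{align*}
Given $(c,t,j)$, the pairs $(a(z),b(z))$ are independent. Hence $a$ and $b$ have maximal correlation at most $2Lq$. The list $F$ is a function of $b$, and $G$ is a function of $a$. Applying the bound to indicator functions gives, for any price lists $\phi$ and $\psi$,
\[
\bigl|\Pr[F=\phi,G=\psi]-\Pr[F=\phi]\Pr[G=\psi]\bigr|\leq2Lq\sqrt{\Pr[F=\phi]\Pr[G=\psi]}.
\]
There are $Q$ price lists, so $\sum_\phi\sqrt{\Pr[F=\phi]}\leq\sqrt Q$, and likewise for $G$. Summing over $(\phi,\psi)\in\mathcal S$, the total error is at most $2LqQ=1/k$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:cost}, \ref{thm:auction} and~\ref{thm:public}]
These bounds are standard. The sequential mechanism considers the players in a fixed order. It offers each player every bundle at its marginal cost given the bundles of the earlier players, and gives him a bundle that maximizes his reported utility. The payments are nonnegative and add up to the total cost, and the empty bundle is free. The earliest member of a deviating coalition faces unchanged prices, so he blocks the deviation.

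Let $S$ be the allocation of this mechanism and $S^*$ an optimal one. By subadditivity and monotonicity, player $i$ is offered $S_i^*$ at a price of at most $\cost(S^*)$. Hence
\[
p_i+v_i(M_i)-v_i(S_i)\leq\cost(S^*)+v_i(M_i)-v_i(S_i^*).
\]
Summing over the players gives $SC(S)\leq n\cdot SC(S^*)$.

In the second-price auction for the grand bundle, a player who loses after a deviation has utility $0$ and blocks it. So an unblocked coalition would consist of the winner alone, which strategyproofness excludes. The welfare is the largest value for the grand bundle, which is at least a $1/n$ fraction of the optimum.

For public projects, fix the choice of the dictator and charge no payments. He blocks every coalition that contains him, and no other coalition can change the outcome. With a uniformly random dictator the expected welfare is at least $\frac1n\sum_i\max_z v_i(z)$, which is at least a $1/n$ fraction of the optimum.
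\end{proof}

\end{document}
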